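# A short proof that transitivity and dense periodic orbits imply sensitivity for compactly generated pseudogroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barral Lijó proved that, for compactly generated pseudogroups and compact foliated spaces, sensitivity follows from the other two conditions of Devaney chaos. We give a direct proof from the definitions, consisting of one lemma and one finite covering argument. It needs only density of minimal sets in place of density of periodic orbits. We also give short proofs of his companion results: invariance under equivalence, the Auslander–Yorke dichotomy, and the existence of a non-compact, transversally affine counterexample.

## 1. Introduction

### Known results

Banks, Brooks, Cairns, Davis and Stacey [4] showed that a transitive map of an infinite metric space with dense periodic points is sensitive to initial conditions. Glasner and Weiss [7] replaced periodic points by minimal points, for compact non-minimal systems. Kontorovich and Megrelishvili [11] extended this to a class of semigroup actions, and Iglesias and Portela [9] gave a short proof for all semigroup actions.

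These proofs apply one map to several nearby points. For a pseudogroup, the domain of a long composition may be too small to allow this. Barral Lijó [5] defined sensitivity for pseudogroups and foliated spaces and proved the analogue of the theorem of Banks et al. under compact generation [5, Theorems 1.11 and 1.14]. (Numbers refer to the arXiv version.) I know of no other proof. We prove the following stronger form.

**Theorem 1.** *Let $\mathcal G$ be a compactly generated, topologically transitive pseudogroup on a Polish space $X$.*

*(a) If the union of the minimal sets is dense, then $\mathcal G$ is sensitive or minimal.*

*(b) If $\mathcal G$ has dense periodic orbits, or merely if the union of its closed orbits is dense, then $\mathcal G$ is sensitive unless $X$ is a single orbit.*

**Corollary 2.** *A compact, topologically transitive Polish foliated space with a dense set of compact leaves is sensitive, unless it is a single leaf.*

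The single-orbit exception is necessary, as a one-point space shows. It is tacit in [5], where the proof chooses two distinct periodic orbits. A single periodic orbit is discrete and is never sensitive, so nothing is lost.

### What is new

The proof in [5] first reduces the theorem to an Auslander–Yorke dichotomy. That dichotomy is proved using adapted systems of compact generation, Baire category, and an invariance theorem that requires gluing local metrics into a global one. A further argument, with two auxiliary periodic orbits and a sequence of periodic points, then excludes points of equicontinuity.

Our proof is Section 3. It uses no dichotomy, category argument, invariance theorem or auxiliary periodic orbit, and it never changes the metric or the generating system. Its one device is a *closed* hull operation that commutes with finite unions. Part (a) appears to be new for pseudogroups.

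Sections 4–6 are not needed for Theorem 1. They reprove the other principal results of [5], namely its Theorems 1.9, 1.10, 1.15 and 1.16.

**Theorem 3.** *Sensitivity, almost equicontinuity, equicontinuity, density of periodic orbits and Devaney chaos are invariant under equivalence of pseudogroups on locally compact Polish spaces.*

**Theorem 4.** *A compactly generated, topologically transitive pseudogroup on a Polish space is either sensitive or almost equicontinuous. If it is minimal, it is either sensitive or equicontinuous. The same holds for compact Polish foliated spaces.*

**Theorem 5.** *There is a $C^\infty$, transversally affine foliation by surfaces of a $4$-manifold that is topologically transitive and has a dense set of compact leaves, but is not sensitive.*

The equicontinuity part of Theorem 3 is due to Álvarez López and Candel [1, Lemma 8.8]. Our proof of Theorem 3 constructs no metric: any compatible metric will do. In Theorem 5, the infinite family of linked twist maps and the surgery in [5] are replaced by a suspension with one point removed.

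### Borrowed ideas

Continuing a word in the generators for as long as the images stay small is a standard idea in the theory of equicontinuous pseudogroups; see [1] and [5, Proposition 3.14]. Covering a minimal set by finitely many sets that return to a given ball is also standard; see [9]. The category argument in Section 5 is the classical one (compare [3] and [5]).

## 2. Definitions

The notions are those of [5]. Spaces are non-empty and Polish, metrics are compatible with the topology, and $B(x,r)$ is the open ball.

A *pseudo∗group* on $X$ is a set of homeomorphisms between open subsets of $X$ that contains $\mathrm{id}_X$ and is closed under composition, inversion and restriction to open sets. Compositions have their largest natural domain, which may be empty. A *pseudogroup* $\mathcal G$ also contains every such homeomorphism that is locally in $\mathcal G$. A pseudo∗group $\mathcal S\subset\mathcal G$ *generates* $\mathcal G$ if every element of $\mathcal G$ is locally in $\mathcal S$. For $U$ open, $\mathcal G|_U$ consists of the elements with domain and image in $U$.

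The pseudogroup $\mathcal G$ is *compactly generated* if there are a relatively compact open set $U$ meeting every orbit and a finite symmetric set $F\subset\mathcal G|_U$ such that:

- every element of $\mathcal G|_U$ is locally a composition of elements of $F$;
- every $f\in F$ has an extension $\tilde f\in\mathcal G$ with $\overline{\operatorname{dom}f}\subset\operatorname{dom}\tilde f$.

In this case $X$ is locally homeomorphic to $U$, hence locally compact.

We call $\mathcal G$ *topologically transitive* if the saturation $\mathcal GV$ of every non-empty open set $V$ is dense. A *minimal set* is a non-empty closed invariant set in which every orbit is dense, and $\mathcal G$ is *minimal* if $X$ is a minimal set. We say that $\mathcal G$ has *dense periodic orbits* if there is an open set $W$ meeting every orbit such that the finite $\mathcal G|_W$-orbits are dense in $W$.

For a generating pseudo∗group $\mathcal S$ and a metric $d$, put
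$$\omega(x)=\inf_{r>0}\ \sup\{d(sx,sy): s\in\mathcal S,\ x,y\in\operatorname{dom}s,\ d(x,y)<r\}.$$
This function is constant on orbits. Indeed, if $x'=s_0x$ with $s_0\in\mathcal S$, then precomposing with $s_0$ gives $\omega(x')\le\omega(x)$, and the situation is symmetric. The pseudogroup $\mathcal G$ is:

- *sensitive* if $\inf_X\omega>0$ for every pair $(\mathcal S,d)$;
- *almost equicontinuous* if $\omega$ vanishes on a dense set for some pair $(\mathcal S,d)$;
- *equicontinuous* if, for some pair $(\mathcal S,d)$, the maps in $\mathcal S$ have a common modulus of uniform continuity;
- *Devaney chaotic* if it is topologically transitive and sensitive and has dense periodic orbits.

A foliated space is sensitive or (almost) equicontinuous if its holonomy pseudogroup is. To pass to foliated spaces we use the same standard facts as [5]; see [2, 6, 8]. The holonomy pseudogroup is well defined up to equivalence, its orbit space is homeomorphic to the leaf space, and it is compactly generated when the foliated space is compact.

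## 3. Proof of Theorem 1

Let $\mathcal G$ be compactly generated, with $U$ and $F$ as above, and fix a pair $(\mathcal S,d)$.

Call a set $A\subset X$ **$\varepsilon$-stable** if $\operatorname{diam}s(A)\le\varepsilon$ for every $s\in\mathcal S$ defined on all of $A$. Then $\operatorname{diam}A\le\varepsilon$, and each such image $s(A)$ is again $\varepsilon$-stable. Singletons are $\varepsilon$-stable.

If $\omega(x)<\varepsilon/2$, all small neighbourhoods of $x$ are $\varepsilon$-stable. Since $\omega$ is constant on orbits and $U$ meets every orbit,
$$\text{if }\inf\omega=0,\text{ then }U\text{ contains a non-empty open }\varepsilon\text{-stable set for every }\varepsilon>0.\tag{1}$$

For $E\subset X$, define the **hull** $E^\varepsilon$ as the closure of the union of all $\varepsilon$-stable sets that meet $E$. It contains $E$, increases with $E$ and with $\varepsilon$, and commutes with finite unions. The two properties of stable sets noted above give, by continuity,
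$$E^\varepsilon\subset\{x:d(x,E)\le\varepsilon\},\tag{2}$$
$$s(E^\varepsilon)\subset (sE)^\varepsilon\quad\text{whenever }s\in\mathcal S\text{ and }E^\varepsilon\subset\operatorname{dom}s.\tag{3}$$

**Lemma 6.** *For every compact $K\subset X$ there is $\sigma>0$ with the following property. Each germ of $\mathcal G$ with source and target in $K$ has a representative $s\in\mathcal S$ such that $N^\sigma\subset\operatorname{dom}s$ for some open neighbourhood $N$ of the source.*

*Proof.* Given $\sigma$, call a germ of $\mathcal G$ *good* if it has such a representative $(s,N)$. We may always shrink $N$.

Products of good germs are good. Indeed, let $(s,N)$ and $(s',N')$ represent composable germs, and shrink $N$ so that $sN\subset N'$. By (3), $s(N^\sigma)\subset (N')^\sigma\subset\operatorname{dom}s'$. Hence $N^\sigma\subset\operatorname{dom}(s's)$.

Let $g\in\mathcal G$ and let $C\subset\operatorname{dom}g$ be compact. The open sets on which $g$ restricts to an element of $\mathcal S$ cover $C$. By Lebesgue's covering lemma, for all small $\sigma$ and all $x\in C$, the ball $B(x,3\sigma)$ lies in one of them. It contains $B(x,\sigma)^\sigma$ by (2). So, for all small $\sigma$, the germs of $g$ at the points of $C$ are good.

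Cover $K$ by finitely many compact sets $C_i$, each carried into $U$ by some $h_i\in\mathcal G$. Choose $\sigma$ small enough for the finitely many pairs
$$(g,C)=(h_i,C_i),\qquad (h_i^{-1},h_iC_i),\qquad(\tilde f,\overline{\operatorname{dom}f})\quad(f\in F).$$
Since $F$ generates $\mathcal G|_U$, a germ with source in $C_i$ and target in $C_j$ is a germ of some $h_j^{-1}f_n\cdots f_1h_i$ with $f_k\in F$. It is thus a product of good germs. ∎

**Proof of Theorem 1(a).** Suppose that $\mathcal G$ is not sensitive, and choose $(\mathcal S,d)$ with $\inf\omega=0$. Let $K$ be a compact neighbourhood of $\overline U$, and take $\sigma$ from Lemma 6. Let $\varepsilon\le\sigma$ be any positive number such that $B(u,2\varepsilon)\subset K$ for all $u\in U$. By (1), there is a non-empty open $\varepsilon$-stable set $V\subset U$. By hypothesis, some minimal set $M$ meets $V$.

Let $u\in U\cap\mathcal GV$. Lemma 6 gives $s\in\mathcal S$, defined on all of $V$, with $u\in s(V)$. The set $s(V)$ is $\varepsilon$-stable, so it lies in $K$, and it meets $M$ because $M$ is invariant. Hence $u\in(M\cap K)^\varepsilon$. Such points $u$ are dense in $U$ by transitivity, and hulls are closed, so
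$$U\subset(M\cap K)^\varepsilon.\tag{4}$$

Fix $y\in U$ and put $B=B(y,2\varepsilon)\subset K$. By (4) and (2), $B$ meets $M$, so it meets every orbit in $M$. By Lemma 6 and compactness, $M\cap K$ is covered by finitely many open sets $N_i$, with maps $s_i\in\mathcal S$ such that $N_i^\varepsilon\subset\operatorname{dom}s_i$ and $s_iN_i\subset B$. Now (4) and (3) give
$$U\subset\bigcup_iN_i^\varepsilon,\qquad s_i(N_i^\varepsilon)\subset B^\varepsilon.$$
Every orbit meets $U$, so every orbit meets $B^\varepsilon$. By (2), it passes within $3\varepsilon$ of $y$.

Since $y\in U$ is arbitrary and $\varepsilon$ is arbitrarily small, every orbit closure contains $U$. Being invariant, it equals $X$. Thus $\mathcal G$ is minimal. ∎

**Proof of Theorem 1(b).** Let $W$ be as in the definition of dense periodic orbits. An orbit $O$ with $O\cap W$ finite is closed, because its complement is the open set $\mathcal G(W\setminus O)$. The union of these orbits is dense in $W$, hence in $X$.

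So under either hypothesis the closed orbits have dense union. Closed orbits are minimal sets, so by (a), $\mathcal G$ is sensitive or minimal. If it is minimal, any closed orbit is all of $X$. ∎

**Proof of Corollary 2.** Compact leaves give closed orbits of the holonomy pseudogroup, which is compactly generated and topologically transitive. Apply Theorem 1(b). ∎

## 4. Invariance: proof of Theorem 3

Let $\mathcal G$ act on $X$ and $\mathcal H$ on $Y$. An equivalence between them gives a family $\Phi$ of homeomorphisms from open subsets of $Y$ to open subsets of $X$. Their domains cover $Y$, their images cover $X$, and
$$\psi h\phi^{-1}\in\mathcal G,\qquad\psi^{-1}g\phi\in\mathcal H\qquad(\phi,\psi\in\Phi,\ g\in\mathcal G,\ h\in\mathcal H).$$
We use only these properties, which are symmetric in $\mathcal G$ and $\mathcal H$. They identify the two orbit spaces homeomorphically. In particular, transitivity and density of a union of orbits are preserved.

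*Periodic orbits* (as in [5]). Let $W\subset X$ witness density of periodic orbits. Write $W$ as a point-finite union of open sets $W_i\subset\operatorname{im}\psi_i$, with $\psi_i\in\Phi$. The open set $W'=\bigcup_i\psi_i^{-1}(W_i)$ meets every $\mathcal H$-orbit. An orbit that meets $W$ in a finite set corresponds to one that meets $W'$ in a finite set. So $\mathcal H$ has dense periodic orbits.

For the metric properties, fix a pair $(\mathcal S,d)$ for $\mathcal G$ and *any* metric $d'$ on $Y$.

*Small charts.* Take a locally finite open cover $Z_1,Z_2,\dots$ of $Y$ such that each $\overline{Z_n}$ is compact and lies in the domain of a member of $\Phi$. Write $Z_n$ as a finite union of open sets which, like their images under that member, have diameter less than $1/n$. This gives a locally finite open cover $(Y_i)$ and maps $\tilde\phi_i\in\Phi$ defined on the compact sets $\overline{Y_i}$. Put $\phi_i=\tilde\phi_i|_{Y_i}$.

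Each map $\phi_i^{\pm1}$ is uniformly continuous. For each $\varepsilon>0$, all but finitely many of them have image of diameter less than $\varepsilon$. Therefore
$$\text{the maps }\phi_i^{\pm1}\text{ have a common modulus of uniform continuity.}\tag{5}$$

*A generating pseudo∗group.* Let $\mathcal T$ consist of the identity maps of open subsets of $Y$, together with all $t\in\mathcal H$ such that:

- each of $\operatorname{dom}t$ and $\operatorname{im}t$ lies in some member of the cover $(Y_i)$;
- $\phi_jt\phi_i^{-1}\in\mathcal S$ for all $i,j$.

This set is closed under inversion and restriction. It is closed under composition because, when $\operatorname{im}t'\subset Y_k$,
$$\phi_jtt'\phi_i^{-1}=(\phi_jt\phi_k^{-1})(\phi_kt'\phi_i^{-1}).$$

To see that $\mathcal T$ generates $\mathcal H$, let $h\in\mathcal H$ and $y\in\operatorname{dom}h$. Only finitely many pairs $(i,j)$ satisfy $y\in\overline{Y_i}$ and $hy\in\overline{Y_j}$. For each of them, $\tilde\phi_jh\tilde\phi_i^{-1}$ restricts to an element of $\mathcal S$ near $\tilde\phi_iy$. By local finiteness, if $N$ is a small open neighbourhood of $y$, then $\phi_j(h|_N)\phi_i^{-1}$ is empty for all other pairs. Hence $h|_N\in\mathcal T$ for small $N$.

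*Comparison.* Each element of $\mathcal T$ is an identity map or has the form $\phi_j^{-1}s\phi_i$ with $s\in\mathcal S$. By (5), if $\mathcal S$ has a common modulus of uniform continuity, so does $\mathcal T$.

Let $\omega'$ be the function associated with $(\mathcal T,d')$. Given $\varepsilon>0$, take the corresponding $\delta$ from (5). Let $y\in Y$, and suppose that $\omega<\delta$ on the orbit corresponding to that of $y$. The point $y$ lies in finitely many $Y_i$. So, for $z$ close enough to $y$, we have $d(s\phi_iy,s\phi_iz)<\delta$ for all $i$ and $s\in\mathcal S$ for which this is defined. Hence $\omega'(y)\le\varepsilon$.

It follows that $\inf\omega=0$ implies $\inf\omega'=0$, and that $\omega'$ has a dense set of zeros if $\omega$ does. Exchanging $\mathcal G$ and $\mathcal H$ completes the proof. ∎

## 5. The dichotomy: proof of Theorem 4

The alternatives exclude each other by definition. Suppose that $\inf\omega=0$ for some $(\mathcal S,d)$, and take $\sigma$ from Lemma 6 with $K=\overline U$.

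Write $x\sim_\varepsilon y$ if some $\varepsilon$-stable set contains both points. Let $\mathcal T$ consist of the maps $t\in\mathcal G|_U$ such that
$$x\sim_\varepsilon y\iff tx\sim_\varepsilon ty\qquad(x,y\in\operatorname{dom}t,\ 0<\varepsilon\le\sigma).$$
This is a pseudo∗group. By Lemma 6, every $g\in\mathcal G|_U$ satisfies the forward implication near each point of its domain. So does $g^{-1}$, and hence $\mathcal T$ generates $\mathcal G|_U$. For $\varepsilon\le\sigma$ we have
$$x\sim_\varepsilon y\ \Longrightarrow\ d(tx,ty)\le\varepsilon\qquad(t\in\mathcal T,\ x,y\in\operatorname{dom}t).\tag{6}$$

For $\varepsilon\le\sigma$, let $O_\varepsilon$ be the union of all open $\varepsilon$-stable sets. If $V$ is given by (1), then Lemma 6 shows that $O_\varepsilon\supset\overline U\cap\mathcal GV$. So $O_\varepsilon\cap U$ is open and dense in $U$. By Baire's theorem, $U\cap\bigcap_{n\ge1}O_{\sigma/n}$ is dense in $U$. By (6), the function $\omega$ of the pair $(\mathcal T,d)$ vanishes on this set. Thus $\mathcal G|_U$ is almost equicontinuous.

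If $\mathcal G$ is minimal, then $\mathcal GV=X$, so the open $\varepsilon$-stable sets cover $\overline U$. By (6), Lebesgue numbers of these covers give a common modulus of uniform continuity for $\mathcal T$. Thus $\mathcal G|_U$ is equicontinuous.

The elements of $\mathcal G$ with domain in $U$ form an equivalence between $\mathcal G|_U$ and $\mathcal G$. Theorem 3 therefore transfers both conclusions to $\mathcal G$. For a foliated space, apply this to its holonomy pseudogroup. ∎

## 6. The counterexample: proof of Theorem 5

Let $f(x,y)=(2x+y,x+y)$ on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. This map fixes $0$, is topologically transitive and has dense periodic points [10, §1.8]. Foliate the mapping torus
$$\Sigma=(\mathbb T^2\times\mathbb R)\big/\big((z,t+1)\sim(fz,t)\big)$$
by the curves $z=\text{const}$, and remove the point $p=[0,\tfrac12]$. Multiplying all leaves by a circle gives a $C^\infty$ foliation by surfaces of the $4$-manifold
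$$(\Sigma\setminus\{p\})\times S^1.$$

The space $\Sigma\setminus\{p\}$ is the union of the two trivially foliated open sets
$$\mathbb T^2\times(-\tfrac12,\tfrac12)\qquad\text{and}\qquad(\mathbb T^2\setminus\{0\})\times(0,1).$$
On the two components of their overlap, the transverse coordinates are related by the identity and by $f_0=f|_{\mathbb T^2\setminus\{0\}}$. The circle factor adds no holonomy. So the foliation is transversally affine, and its holonomy pseudogroup is equivalent to the pseudogroup $\mathcal G_0$ on $\mathbb T^2$ generated by $f_0$.

The orbits of $\mathcal G_0$ are those of $f$, so the foliation is topologically transitive. Each periodic orbit other than $\{0\}$ gives a torus leaf, and the union of these leaves is dense.

Let $\mathcal S$ be the pseudo∗group on $\mathbb T^2$ generated by $f_0$. Neither $f_0$ nor $f_0^{-1}$ is defined at $0$ (compare the totally disconnected example in [5, §3.6]). So every element of $\mathcal S$ defined at $0$ is an identity map, and $\omega(0)=0$. Hence $\mathcal G_0$ is not sensitive. By Theorem 3, neither is the foliation. ∎
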